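\documentclass[pra,preprint,amsmath,amssymb,eqsecnum]{revtex4}

\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bP}{\hat{\mathbb{P}}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{Optimal sampling of the Wigner function by the successive measurement of position and momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The values of the Wigner function at different points of phase space are expectations of incompatible observables.
We show that one von Neumann measurement of position followed by momentum, with finite couplings and a random probe state, samples all of them at once.
Under a moment condition on the state, the estimates have no bias, and their variance is bounded uniformly over phase space.
We then find the quantum limit for this task: over all unbiased measurements, the infimum of the largest variance in a state $\hat\rho$ is exactly $8(\Tr\sqrt{\hat\rho})^2$, for the normalization $|W|\le 2$.
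Finally, we consider states of which only an upper bound $E$ on the mean energy is known.
The number of separately measured copies needed to predict the Wigner function within $\varepsilon$, at a point named afterwards, is of order $E\varepsilon^{-2}\ln(1/\varepsilon)$, even for adaptive strategies.
For non-adaptive strategies, accuracy at all points simultaneously costs a further factor $\ln(E/\varepsilon)$.
The successive measurement attains both orders.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

The Wigner function describes a quantum state by means of a real function of position and momentum \cite{wigner}.
Its value at a point is proportional to the mean parity about that point \cite{royer}, and can thus be measured directly if the point is chosen in advance \cite{banaszek,lutterbach}.
Parities about different points do not commute.
One may therefore ask how well a single experiment, set up with no reference to any point, can deliver the whole function.

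Mello and Revzen \cite{mello-revzen} approached this problem through von Neumann's model of measurement \cite{vonNeumann}.
They coupled two probes in succession to projectors of position and momentum, and expressed the Wigner function in terms of the correlations of the probes.
In a continuous Hilbert space their relation involves two limits.
The cells that define the projectors must shrink to points, and the first coupling must vanish.
Since the correlations are divided by that coupling, the fluctuations of a single run diverge in the limit.

For a finite-dimensional Hilbert space, exact reconstructions at finite coupling are known \cite{kalev-mello,dilorenzo-finite}, as is the optimal linear tomography \cite{scott}.
We shall thus concentrate on the continuous case.
There, a successive measurement with a suitable probe is also known to determine the state \cite{kiukas,haapasalo,dilorenzo}, but the inversion requires dividing by a characteristic function of the probe that tends to zero.
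Determining the state does not imply that estimators of finite variance exist; Ref.~\cite{innocenti} analyzes this distinction and shows that homodyne and heterodyne detection are both unstable in this sense.

The statistical results closest to ours concern homodyne detection.
For states whose characteristic function decays exponentially, the minimax mean square error at a point, after $T$ runs with ideal detectors, is of order $(\ln T)^3/T$ \cite{guta-artiles}.
Noisy detectors are treated in Refs.~\cite{butucea,lounici}, and rates $1/T$ up to logarithms, again for exponential decay, in Ref.~\cite{orlov}.
The continuous-variable ``classical shadows'' of Refs.~\cite{becker,gandhari} rely on a cutoff in the number of quanta, and their cost grows with it.
If only a bound $E$ on the mean energy is known, a cutoff of order $E/\varepsilon^2$ guarantees an error $\varepsilon$ \cite{mele}.
The variance bound of Ref.~\cite{huang} for random bases then leads to a number of copies of order $E/\varepsilon^4$.

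The idea of the present paper is to prepare the first probe in a superposition of coherent states whose centers and phases are drawn at random and recorded.
The interference between two components reveals one coherent-state matrix element of the density operator, and no deconvolution is needed.
With two components we obtain an elementary and exact formula for the Wigner function.
With components placed on a Poisson process, the variance becomes uniform over phase space, and the cost for bounded energy drops to $E\varepsilon^{-2}\ln(1/\varepsilon)$.
We prove that no measurement of individual copies does better, and we determine exactly the least variance that quantum mechanics allows.

We should indicate the origin of some of the tools.
Our lower bounds rest on a phase-space variant of the information inequality of Gill and Massar \cite{gill-massar}.
They compare one state with a family of perturbations, as is customary for learning without quantum memory \cite{chen,coroi}.
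The measurement that attains the exact limit is an interference with a known reference, as in single-photon holography \cite{chrapkiewicz,trautmann}.
To our knowledge, the estimators of Sec.~\ref{successive} and the laws (\ref{limit}), (\ref{T1}) and (\ref{Tinf}) are new.

The plan is the following.
Section \ref{successive} describes the measurement and the estimators.
The quantum limit is the subject of Sec.~\ref{quantum-limit}, and states of bounded energy that of Sec.~\ref{energy}.
Our conclusions appear in Sec.~\ref{concl}.
The proofs are collected in the appendices.

\section{Wigner function and the successive measurement with finite couplings}
\label{successive}

\subsection{The Wigner transform and coherent states}

We set $\hbar=1$, write $z=(q,p)$ and $d\mu(z)=dq\,dp/2\pi$, and denote by $\hat D(z)=e^{i(p\hat q-q\hat p)}$ the displacement operator.
If $\hat\Pi$ is the parity, then $\hat\Pi_z=\hat D(z)\hat\Pi\hat D^\dagger(z)=\hat D(2z)\hat\Pi$ is the parity about $z$.
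With the normalization of Ref.~\cite{mello-revzen}, the Wigner transform is
\begin{equation}
W_{\hat A}(z)=2\,\Tr(\hat A\hat\Pi_z).
\label{W}
\end{equation}
We shall use the following standard facts.

1) For operators of trace class one has the product formula
\begin{equation}
\int W_{\hat A}(z)W_{\hat B}(z)\,d\mu(z)=\Tr(\hat A\hat B).
\label{product}
\end{equation}

2) The coherent states $\ket{\beta}=\hat D(\beta)\ket{0}$ satisfy $\int\ket{\beta}\bra{\beta}\,d\mu(\beta)=\mathbb{I}$.
The Husimi function $\cQ(\beta)=\bra{\beta}\hat\rho\ket{\beta}$ is thus a probability density with respect to $\mu$.

3) Let $\hat H_0=(\hat q^2+\hat p^2)/2=\hat N+1/2$, with eigenstates $\ket{n}$, and let $u=|\beta|^2/2$ be the $\mu$-measure of the disk of radius $|\beta|$.
Then $\int u^a\cQ\,d\mu=\sum_n\rho_{nn}\Gamma(n+1+a)/n!$ for $a>0$.
This is finite precisely when $\langle\hat H_0^a\rangle$ is finite, and it equals $\langle\hat H_0\rangle+1/2$ for $a=1$.

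\subsection{The measurement model}

Two probes, with canonical variables $\hat Q_i,\hat P_i$, interact with the system according to
\begin{equation}
\hat H(t)=\kappa_1\delta(t-t_1)\,\hat q\hat P_1+\kappa_2\delta(t-t_2)\,\hat p\hat P_2,
\qquad t_1<t_2 ,
\label{vNM}
\end{equation}
and their positions $y=(Q_1,Q_2)$ are then detected.
The couplings are arbitrary nonzero constants, which we set equal to one by a choice of the units of $Q_i$.
The initial wave function of the probes is
\begin{equation}
\Psi(Q_1,Q_2)=e^{iQ_1Q_2}\,\tau^*(-Q_1)\,f(Q_2),
\label{probes}
\end{equation}
with $\tau$ and $f$ normalized.
As recalled in App.~\ref{app-cat}, $y$ then has the density $\bra{\tau}\hat D^\dagger(y)\hat\rho\hat D(y)\ket{\tau}$ with respect to $\mu$, whatever $f$ may be.
The same density arises from independent probes if the second measurement is sharp \cite{kiukas,haapasalo}.
The phase factor in Eq.~(\ref{probes}) makes this idealization unnecessary; for correlated probes, see Ref.~\cite{bullock}.

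We choose $\tau$ anew in each run.
Let $P(d\tau)$ be a probability distribution of unnormalized vectors, with $\int\|\tau\|^2P(d\tau)=1$.
We draw the parameters of $\tau$ from $\|\tau\|^2P(d\tau)$, record them, and prepare $\tau/\|\tau\|$.
The complete record has the distribution
\begin{equation}
\bra{\tau}\hat D^\dagger(y)\hat\rho\hat D(y)\ket{\tau}\;P(d\tau)\,d\mu(y),
\label{law}
\end{equation}
and we write $\Ex_\rho$ for averages over it.

\subsection{A probe with two coherent components}

Let $w>0$ be an even probability density with respect to $\mu$.
Let $P$ be the distribution of
\begin{equation}
\ket{\tau}=\frac{1}{\sqrt2}\left(\ket{\gamma}+e^{i\phi}\ket{-\gamma}\right),
\label{cat}
\end{equation}
where $\gamma$ has the density $w$ and $\phi$ is uniform.
With $\gamma\wedge z=\gamma_qp-\gamma_pq$, we define the function of the record
\begin{equation}
F_z=\frac{16}{w(\gamma)}\,e^{-|z-y|^2}\cos\left[\phi+2\gamma\wedge(z-y)\right].
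\label{Fcat}
\end{equation}
It is shown in App.~\ref{app-cat} that
\begin{subequations}
\label{cat-result}
\begin{eqnarray}
\Ex_\rho F_z&=&W_{\hat\rho}(z),
\label{cat-mean}\\
\Ex_\rho F_z^2&=&128\int\!\!\int\frac{\cQ(\beta)\,e^{-2|\xi|^2}}{w(\beta-z-\xi)}\,d\mu(\xi)\,d\mu(\beta),
\label{cat-second}
\end{eqnarray}
\end{subequations}
the first equation being valid whenever the second expression is finite.
For $w(\gamma)=\alpha(1+|\gamma|^2/2)^{-1-\alpha}$, with $\alpha>0$, this happens at every $z$ as soon as $\langle\hat H_0^{1+\alpha}\rangle<\infty$.

Equation (\ref{cat-mean}) is an exact counterpart of the relation of Ref.~\cite{mello-revzen}.
It needs neither a discretization nor a weak-coupling limit.
The same $T$ runs give the Wigner function at each point with a mean square error of order $1/T$.
The variance, however, grows with $|z|$, and we now remove this defect.

\subsection{A probe with infinitely many coherent components}
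\label{poisson}

We fix a probability distribution $\nu$ on $(0,\infty)$, a length $L>0$ and an exponent $s>2$, and define
\begin{equation}
c(u)=\int\lambda e^{-\lambda u}\,\nu(d\lambda),
\qquad
\sigma^2(\gamma)=\mathcal{N}\left(1+|\gamma|/L\right)^{-s},
\label{c-sigma}
\end{equation}
with $\sigma>0$ and $\int\sigma^2d\mu=1$.
The function $c$ is a decreasing probability density on $(0,\infty)$.
Let $P$ be the distribution of
\begin{equation}
\ket{\tau}=\frac{1}{\sqrt\lambda}\sum_j\sigma(\gamma_j)\,e^{i\phi_j}\ket{\gamma_j}.
\label{tau}
\end{equation}
Here $\lambda$ has the distribution $\nu$, the points $\gamma_j$ form a Poisson process of intensity $\lambda\,d\mu$, and the phases are independent and uniform.

Once $y$ has been detected, we set
\begin{equation}
\beta_j=y+\gamma_j,\qquad
\ket{v_j}=e^{i\phi_j}\hat D(y)\ket{\gamma_j},\qquad
\sigma_j=\sigma(\gamma_j),
\end{equation}
and label the points so that $|\beta_0|<|\beta_1|<\cdots$.
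For a bounded Hermitean operator $\hat A$ and a radius $0<R\le\infty$, our estimator is
\begin{equation}
F_{\hat A}=\frac{2}{c(|\beta_0|^2/2)}\sum_{j\ge1,\ |\beta_j|\le R}\frac{\sigma_j}{\sigma_0}\,\Re\bra{v_0}\hat A\ket{v_j}.
\label{FA}
\end{equation}
The component nearest to the origin thus serves as a reference for all the others.
This choice is what controls the variance: a large value of $1/c$ requires a large empty disk, which is unlikely unless the system itself has weight far from the origin.

The following properties are proved in App.~\ref{app-poisson}.

1) For every state, with $r=\min(|\beta|,R)$,
\begin{equation}
\Ex_\rho F_{\hat A}^2\le10\,\|\hat A\|^2\int\frac{(1+2r/L)^s}{c(r^2/2)}\,\cQ(\beta)\,d\mu(\beta).
\label{second}
\end{equation}

2) Whenever this integral is finite,
\begin{equation}
\Ex_\rho F_{\hat A}=\Tr(\hat A\hat B_R\,\hat\rho\,\hat B_R),
\qquad
\hat B_R=\int_{|\beta|\le R}\ket{\beta}\bra{\beta}\,d\mu(\beta).
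\label{mean}
\end{equation}
Since $\hat B_\infty=\mathbb{I}$, the estimator with $R=\infty$ has no bias.

For example, if $\nu$ is the gamma distribution of shape $\alpha$ and unit scale, then $c(u)=\alpha(1+u)^{-1-\alpha}$.
For $R=\infty$ the integral is finite if $\langle\hat H_0^{1+\alpha+s/2}\rangle<\infty$.
On all such states, one fixed measurement estimates {\em every bounded observable} without bias and with finite variance.
Taking $\hat A=2\hat\Pi_z$, we obtain the Wigner function with a bound on the variance that does not depend on $z$.

\section{The quantum limit for the joint measurement of the Wigner function}
\label{quantum-limit}

We now allow an arbitrary positive operator-valued measure (POVM) $\hat M(d\omega)$, together with a real function $F_z(\omega)$ for each $z$.
We call such a scheme {\em unbiased} on a subspace $\mathcal{D}$ if, for every $z$ and every unit vector $\psi\in\mathcal{D}$, $F_z$ is integrable in the state $\psi$ and its mean is the Wigner function of $\psi$ at $z$.

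Let $\hat\rho=\sum_nr_n\ket{e_n}\bra{e_n}$, where the $e_n$ form an orthonormal basis.
Consider all schemes that are unbiased on some dense subspace containing the $e_n$ with $r_n>0$.
We prove in Apps.~\ref{app-info} and \ref{app-limit} that
\begin{equation}
\inf_{\rm schemes}\ \sup_z\ \Ex_\rho\left[F_z-W_{\hat\rho}(z)\right]^2=8\left(\Tr\sqrt{\hat\rho}\right)^2,
\label{limit}
\end{equation}
where both sides may be infinite.

The limit is reached with the following measurement.
Given numbers $c_n>0$ with $\sum_nc_n=1$, the outcome is a triple $(n,m,\phi)$, and
\begin{subequations}
\label{reference}
\begin{eqnarray}
\hat M(n,m,d\phi)&=&\ket{v}\bra{v}\,\frac{d\phi}{4\pi},
\qquad
\ket{v}=\sqrt{c_m}\,\ket{e_n}+e^{i\phi}\sqrt{c_n}\,\ket{e_m},\\
F_z&=&\frac{4}{\sqrt{c_nc_m}}\,\Re\left(e^{i\phi}\bra{e_n}\hat\Pi_z\ket{e_m}\right).
\end{eqnarray}
\end{subequations}
In any state $\hat\rho'$ and at any $z$, the second moment is exactly
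\begin{equation}
\Ex_{\rho'}F_z^2=8\sum_n\bra{e_n}\hat\rho'\ket{e_n}/c_n ,
\label{reference-second}
\end{equation}
and the estimator is unbiased whenever this sum is finite.

We note three consequences.

1) The cost of measuring all points together is governed by the R\'enyi entropy of order $1/2$, which is $2\ln\Tr\sqrt{\hat\rho}$.
For a pure state the limit is $8$.
This should be compared with the variance $4-W_{\hat\rho}^2(z)$ of a parity measurement at one prescribed point.

2) Let $\hat\Lambda=\sum_n\ell_n\ket{e_n}\bra{e_n}$, with $\ell_n>0$.
There is a scheme that is unbiased and satisfies $\Ex_\rho F_z^2\le\Tr(\hat\rho\hat\Lambda)$, for all $z$ and all states with $\Tr(\hat\rho\hat\Lambda)<\infty$, if and only if
\begin{equation}
\Tr\,\hat\Lambda^{-1}\le\frac18 .
\label{criterion}
\end{equation}
In particular, no multiple of the mean energy is such a bound, because $\Tr\,\hat H_0^{-1}$ diverges.
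This logarithmic divergence is the origin of the factor $\ln(1/\varepsilon)$ found in the next section.

3) For a thermal state with $\bar n$ quanta, the limit is $8(\sqrt{\bar n}+\sqrt{\bar n+1})^2$, and $\cQ=e^{-u/(\bar n+1)}/(\bar n+1)$.
Take the successive measurement of Sec.~\ref{poisson} with the single intensity $\lambda=1/(2\bar n+2)$ and $R=\infty$.
For $\hat A=2\hat\Pi_z$, the bound (\ref{second}) tends to $160(\bar n+1)$ as $L\to\infty$.
This is within a factor $20$ of the quantum limit at every temperature, and the factor tends to $5$ for large $\bar n$.

\section{The number of copies required for states of bounded energy}
\label{energy}

In this section we assume only that $\Tr(\hat\rho\hat H_0)\le E$, with $E\ge1$ known, and we allow biased estimators.

Given $T\ge2E$ copies, we use the measurement of Sec.~\ref{poisson} with
\begin{equation}
s=5,\qquad L=R=\sqrt T,\qquad
\nu(d\lambda)=\frac{d\lambda}{\lambda\ln(T/E)}\quad{\rm on}\quad\left[\frac1T,\frac1E\right].
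\label{choice}
\end{equation}
As shown in App.~\ref{app-upper}, the average $\overline{F}_{\hat A}$ over the $T$ runs satisfies
\begin{equation}
\Ex_\rho\left[\overline{F}_{\hat A}-\Tr(\hat\rho\hat A)\right]^2\le C\,\|\hat A\|^2\,\frac ET\ln\frac TE
\label{mse}
\end{equation}
for every bounded Hermitean $\hat A$.
Here and below, $C$ stands for universal constants.
No smoothness of the Wigner function is assumed beyond what the energy bound implies.

To state in what sense this is optimal, we consider strategies that measure one copy at a time, with arbitrary POVMs, and then produce a function $\widetilde W(z)$, jointly measurable in $z$ and the data.
A strategy is {\em adaptive} if each POVM may depend on earlier outcomes.
We define two numbers:

i) $T_1(E,\varepsilon)$ is the least number of copies for which some strategy, possibly adaptive, achieves $|\widetilde W(z)-W_{\hat\rho}(z)|\le\varepsilon$ with probability at least $3/4$, for each state with $\Tr(\hat\rho\hat H_0)\le E$ and each $z$.

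ii) $T_\infty(E,\varepsilon)$ is the least number for which some non-adaptive strategy achieves $\sup_z|\widetilde W(z)-W_{\hat\rho}(z)|\le\varepsilon$ with probability at least $3/4$, for each such state.

There is a universal $\varepsilon_0>0$ such that, for all $E\ge1$ and $0<\varepsilon\le\varepsilon_0$,
\begin{subequations}
\label{copies}
\begin{eqnarray}
T_1(E,\varepsilon)&\asymp&\frac{E}{\varepsilon^2}\,\ln\frac1\varepsilon ,
\label{T1}\\
T_\infty(E,\varepsilon)&\asymp&\frac{E}{\varepsilon^2}\,\ln\frac1\varepsilon\,\ln\frac E\varepsilon .
\label{Tinf}
\end{eqnarray}
\end{subequations}
The sign $\asymp$ means that the ratio of the two sides lies between positive universal constants.
The upper bounds are obtained in App.~\ref{app-upper}, with the successive measurement of position and momentum.
The lower bounds are proved in App.~\ref{app-lower}.

The same measurement predicts any $K\ge2$ observables of norm at most one, each within $\varepsilon$, from $CE\varepsilon^{-2}\ln(1/\varepsilon)\ln K$ copies.

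\section{Conclusions}
\label{concl}

We have shown that the successive measurement of position and momentum gives access to the Wigner function exactly, at finite coupling and with finite variance.
With a probe whose components lie on a Poisson process, it also uses the least possible number of copies for states of bounded energy, up to a constant factor and including the logarithms.
The variance that any unbiased joint measurement must incur is given by Eq.~(\ref{limit}).

Some questions remain open.
We attain the constant in Eq.~(\ref{limit}) with the POVM (\ref{reference}), and we do not know whether the model (\ref{vNM}) can attain it.
For adaptive strategies and simultaneous accuracy at all points, our bounds only place the cost between (\ref{T1}) and (\ref{Tinf}).
Our treatment covers one degree of freedom, ideal detection and separately measured copies.
We have not addressed the preparation of the probes, which is much more demanding for Eq.~(\ref{tau}) than for Eq.~(\ref{cat}).

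\appendix

\section{Derivation of Eqs. (\ref{law}) and (\ref{cat-result})}
\label{app-cat}

The interaction (\ref{vNM}) shifts $Q_1$ by the position of the system, and then $Q_2$ by its momentum.
For a system in the state $\psi$, the amplitude for the readings $Q_1,Q_2$ and a final momentum $p$ is
\begin{eqnarray}
&&\int\frac{dx}{\sqrt{2\pi}}\,e^{-ipx}\,\Psi(Q_1-x,Q_2-p)\,\psi(x)
\nonumber\\
&&\qquad=f(Q_2-p)\,e^{iQ_1(Q_2-p)}\int\frac{dx}{\sqrt{2\pi}}\,e^{-iQ_2x}\,\tau^*(x-Q_1)\,\psi(x).
\end{eqnarray}
Its squared modulus, integrated over $p$, is $|\bra{\psi}\hat D(y)\ket{\tau}|^2/2\pi$.
Equation (\ref{law}) follows by linearity.

For the probe (\ref{cat}), set $\beta_\pm=y\pm\gamma$, $\ket{v_+}=\hat D(y)\ket{\gamma}$ and $\ket{v_-}=e^{i\phi}\hat D(y)\ket{-\gamma}$.
With respect to $w(\gamma)d\mu(\gamma)\,d\mu(y)\,d\phi/2\pi$, the density of the record is
\begin{equation}
\tfrac12\left[\cQ(\beta_+)+\cQ(\beta_-)\right]+\Re\bra{v_+}\hat\rho\ket{v_-}.
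\label{cat-density}
\end{equation}
Moreover,
\begin{equation}
\bra{v_+}\hat\Pi_z\ket{v_-}=e^{i\phi}\bra{\gamma}\hat D(2z-2y)\ket{\gamma}
=e^{-|z-y|^2}e^{i\phi+2i\gamma\wedge(z-y)},
\end{equation}
so that $F_z=16\,\Re\bra{v_+}\hat\Pi_z\ket{v_-}/w(\gamma)$.

The function $F_z^2$ contains only the harmonics $0,\pm2$ of $\phi$.
The last term of Eq.~(\ref{cat-density}) therefore does not contribute to its average, and the other two terms contribute equally because $w$ is even.
This gives Eq.~(\ref{cat-second}), with $\beta=y+\gamma$ and $\xi=y-z$.

If that expression is finite, $F_z$ is integrable and we may average over $\phi$ first.
Using $d\mu(\beta_+)d\mu(\beta_-)=4\,d\mu(\gamma)d\mu(y)$, we find
\begin{equation}
\Ex_\rho F_z=2\,\Re\int\!\!\int\bra{\beta_+}\hat\Pi_z\ket{\beta_-}\bra{\beta_-}\hat\rho\ket{\beta_+}\,d\mu(\beta_-)\,d\mu(\beta_+)=W_{\hat\rho}(z).
\end{equation}

\section{Derivation of Eqs. (\ref{second}) and (\ref{mean})}
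\label{app-poisson}

We use two standard facts about a Poisson process of intensity $\lambda\,d\mu$ \cite{last-penrose}.
First, the point nearest to the origin has the distribution $\lambda e^{-\lambda u}d\mu(\beta)$, with $u=|\beta|^2/2$; given that point, the others form a Poisson process of the same intensity outside the disk of radius $|\beta|$.
Second, the mean of the sum of a function over ordered $k$-tuples of distinct points is $\lambda^k$ times its integral.

In particular, $\sum_j\sigma_j^2/\lambda$ has mean one.
The series (\ref{tau}) has independent uniform phases, so it converges in norm almost surely, and $\int\|\tau\|^2P(d\tau)=1$.
Similarly, the mean of $\sum_{j\ge1}|\bra{\beta_0}\hat A\ket{\beta_j}|^2$, given $\lambda$ and $\beta_0$, is at most $\lambda\|\hat A\|^2$.
Since $\sigma$ is bounded, the series (\ref{FA}) converges almost surely too.

For each fixed $y$, under $P$, the points $\beta_j$ again form a Poisson process of intensity $\lambda\,d\mu$.
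The vectors $\ket{v_j}$ are the $\ket{\beta_j}$ multiplied by independent uniform phases.
We may thus average over the phases, then over the points, and finally over $y$ and $\lambda$.
By linearity it suffices to take $\hat\rho=\ket{\psi}\bra{\psi}$.

\subsection{Average over the phases}

Let $\theta_j$, $j\ge1$, be the phase factors relative to that of $\ket{v_0}$; they are independent and uniform.
We have $F_{\hat A}=Y+Y^*$, and the density in Eq.~(\ref{law}) is $|Z|^2$, where
\begin{subequations}
\begin{eqnarray}
Y&=&\sum_{j\ge1}a_j\theta_j,\qquad\quad
a_j=\frac{\sigma_j\bra{\beta_0}\hat A\ket{\beta_j}}{\sigma_0\,c(|\beta_0|^2/2)}\,\mathbf{1}_{\{|\beta_j|\le R\}},\\
Z&=&b_0+\sum_{j\ge1}b_j\theta_j,\qquad
b_j=\frac{\sigma_j}{\sqrt\lambda}\langle\psi|\beta_j\rangle .
\end{eqnarray}
\end{subequations}
The coefficients are square summable, so both series converge in fourth mean.
Only monomials in which every phase cancels survive the average, which we denote by $\langle\cdot\rangle_\theta$.
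Hence $\langle Y^2|Z|^2\rangle_\theta=0$ and, with all sums running over positive indices,
\begin{subequations}
\begin{eqnarray}
\langle F_{\hat A}|Z|^2\rangle_\theta&=&2\,\Re\sum_ja_jb_0b_j^*,
\label{phase1}\\
\langle F_{\hat A}^2|Z|^2\rangle_\theta
&=&2\sum_j|a_j|^2\Big(|b_0|^2+\sum_k|b_k|^2\Big)+2\Big|\sum_ja_jb_j^*\Big|^2-2\sum_j|a_jb_j|^2
\nonumber\\
&\le&2\sum_j|a_j|^2|b_0|^2+4\sum_j|a_j|^2|b_j|^2+4\sum_{j\ne k}|a_j|^2|b_k|^2 .
\label{phase2}
\end{eqnarray}
\end{subequations}
The last step is the Cauchy--Schwarz inequality.

\subsection{The second moment}

In the product $|a_j|^2|b_k|^2$, the variable $y$ enters only through $\sigma_j^2\sigma_k^2/\sigma_0^2$, with $\sigma_j=\sigma(\beta_j-y)$.
For $k=0$ the integral of this factor over $y$ is one.
The triangle inequality gives
$\sigma_j^2/\sigma_0^2\le(1+|\beta_j-\beta_0|/L)^s\le(1+2|\beta_j|/L)^s$, and likewise for $k$.
We apply this to the one of $\beta_j,\beta_k$ with the smaller modulus, and integrate the remaining factor $\sigma^2$.
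Since $|\beta_j|\le R$, we obtain in all cases
\begin{equation}
\int\frac{\sigma_j^2\sigma_k^2}{\sigma_0^2}\,d\mu(y)\le h(\beta_k),
\qquad
h(\beta)=\left[1+\frac{2\min(|\beta|,R)}{L}\right]^s .
\label{h}
\end{equation}

Call $S_1,S_2,S_3$ the averages of the three sums in Eq.~(\ref{phase2}), without their numerical factors.
We write $\beta,\beta',\beta''$ for $\beta_0,\beta_j,\beta_k$, and $u=|\beta|^2/2$.
In $S_1$ and $S_2$ the dependence on $\lambda$ is $\lambda e^{-\lambda u}\cdot\lambda\cdot\lambda^{-1}$, whose average is $c(u)$.
In $S_3$ it is $\lambda e^{-\lambda u}\cdot\lambda^2\cdot\lambda^{-1}$, whose average is $-c'(u)$.
Using $\int|\bra{\beta}\hat A\ket{\beta'}|^2d\mu\le\|\hat A\|^2$, valid for integration over either variable, we find
\begin{subequations}
\begin{eqnarray}
S_1&\le&\|\hat A\|^2\int_{|\beta|\le R}\frac{\cQ(\beta)}{c(u)}\,d\mu(\beta),\\
S_2&\le&\int\!\!\int_{|\beta|<|\beta'|\le R}\frac{|\bra{\beta}\hat A\ket{\beta'}|^2}{c(u)}\,h(\beta')\cQ(\beta')\,d\mu(\beta)\,d\mu(\beta')
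\nonumber\\
&\le&\|\hat A\|^2\int_{|\beta'|\le R}\frac{h(\beta')\cQ(\beta')}{c(|\beta'|^2/2)}\,d\mu(\beta'),\\
S_3&\le&\|\hat A\|^2\int d\mu(\beta'')\,h(\beta'')\cQ(\beta'')\int_0^{\min(|\beta''|,R)^2/2}\frac{-c'(u)}{c^2(u)}\,du .
\end{eqnarray}
\end{subequations}
For $S_2$ we used that $c$ decreases.
In $S_3$ the inner integrand is the derivative of $1/c$, so the inner integral is at most the value of $1/c$ at the upper limit.
Each $S_i$ is thus at most $\|\hat A\|^2$ times the integral in Eq.~(\ref{second}).
The sum $2S_1+4S_2+4S_3$ gives that equation.

\subsection{The mean}

The terms in Eq.~(\ref{phase1}) are
\begin{equation}
a_jb_0b_j^*=\frac{\sigma_j^2}{\lambda\,c(|\beta_0|^2/2)}\bra{\beta_0}\hat A\ket{\beta_j}\bra{\beta_j}\hat\rho\ket{\beta_0}\,\mathbf{1}_{\{|\beta_j|\le R\}} .
\end{equation}
The integral of $\sigma_j^2$ over $y$ is one, and the average over $\lambda$ cancels the factor $1/c$.
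Therefore
\begin{equation}
\Ex_\rho F_{\hat A}=\int\!\!\int_{|\beta|<|\beta'|\le R}2\,\Re\left[\bra{\beta}\hat A\ket{\beta'}\bra{\beta'}\hat\rho\ket{\beta}\right]d\mu(\beta)\,d\mu(\beta').
\end{equation}
The interchanges are justified by absolute convergence.
Indeed, by the Cauchy--Schwarz inequality, the integral of the modulus of the bracket is at most
\begin{equation}
\|\hat A\|\int_{|\beta|\le R}\sqrt{\cQ}\,d\mu\le\|\hat A\|\left(\int_{|\beta|\le R}\frac{\cQ(\beta)}{c(u)}\,d\mu(\beta)\right)^{1/2}<\infty .
\end{equation}
Exchanging $\beta$ and $\beta'$ conjugates the bracket.
The result is thus the integral of the bracket over all $|\beta|,|\beta'|\le R$, which is Eq.~(\ref{mean}).

\section{Proof of an information inequality in phase space}
\label{app-info}

Let $\hat M$ be a POVM, $\bP$ a projector of finite rank, and $\hat G\ge0$ an operator with $\bP\hat G=\hat G$.
The measure $\zeta(d\omega)=\Tr[\bP\hat M(d\omega)]$ has total mass ${\rm rank}\,\bP$.
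We can write $\bP\hat M(d\omega)\bP=\hat m(\omega)\zeta(d\omega)$, with $\hat m\ge0$ and $\Tr\,\hat m=1$.
Define
\begin{equation}
\hat X_z=\hat G\hat\Pi_z\bP+\bP\hat\Pi_z\hat G,
\qquad
I(z)=\int\frac{[\Tr(\hat X_z\hat m)]^2}{\Tr(\hat G^2\hat m)}\,d\zeta .
\label{X}
\end{equation}
If the denominator vanishes, then $\hat G\hat m=0$ and the numerator vanishes too; the quotient is then set to zero.
We claim that
\begin{equation}
\int I(z)\,d\mu(z)\le\frac12\left({\rm rank}\,\bP+{\rm rank}\,\hat G\right).
\label{info}
\end{equation}

Indeed, $\Tr(\hat X_z\hat m)$ is one half of the Wigner transform of $\hat m\hat G+\hat G\hat m$.
By the product formula,
\begin{equation}
\int[\Tr(\hat X_z\hat m)]^2d\mu(z)=\tfrac12\Tr(\hat G\hat m^2\hat G)+\tfrac12\Tr(\hat m\hat G\hat m\hat G).
\end{equation}
The first trace is at most $\Tr(\hat G^2\hat m)$, since $\hat m^2\le\hat m$.
If $\bP_G$ projects on the range of $\hat G$, the second trace is
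$\Tr(\bP_G\hat m\bP_G\,\hat G\hat m\hat G)\le\Tr(\bP_G\hat m)\Tr(\hat G^2\hat m)$.
Dividing by $\Tr(\hat G^2\hat m)$ and integrating over $\zeta$, we obtain Eq.~(\ref{info}).

We shall also need the identities
\begin{equation}
W_{\hat X_z}(z)=4\,\Tr(\hat G\hat\Pi_z\bP\hat\Pi_z),
\qquad
\Tr\,\hat X_z=W_{\hat G}(z),
\label{signal}
\end{equation}
which follow from $\hat\Pi_z^2=\mathbb{I}$ and $\bP\hat G=\hat G$.

\section{Derivation of the quantum limit, Eq. (\ref{limit})}
\label{app-limit}

\subsection{The upper bound}

After the integration over $\phi$, the operators (\ref{reference}) add up to
$\frac12\sum_{nm}(c_m\ket{e_n}\bra{e_n}+c_n\ket{e_m}\bra{e_m})=\mathbb{I}$.
In the basis $e_n$,
\begin{equation}
\bra{v}\hat\rho'\ket{v}=c_m\rho'_{nn}+c_n\rho'_{mm}+2\sqrt{c_nc_m}\,\Re(e^{i\phi}\rho'_{nm}).
\end{equation}
Averaging over $\phi$, we find
\begin{subequations}
\begin{eqnarray}
\Ex_{\rho'}F_z^2&=&4\sum_{nm}\left(\frac{\rho'_{nn}}{c_n}+\frac{\rho'_{mm}}{c_m}\right)|(\Pi_z)_{nm}|^2=8\sum_n\frac{\rho'_{nn}}{c_n},\\
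\Ex_{\rho'}F_z&=&2\,\Re\sum_{nm}\rho'_{nm}(\Pi_z)_{mn}=W_{\hat\rho'}(z).
\end{eqnarray}
\end{subequations}
The first line uses the unitarity of $\hat\Pi_z$, and the second holds whenever the first is finite.
The scheme is thus unbiased on the finite linear combinations of the $e_n$.

If $\Tr\sqrt{\hat\rho}<\infty$, take $c_n=(1-\delta)\sqrt{r_n}/\Tr\sqrt{\hat\rho}+\delta c_n^0$, with $c^0$ any strictly positive probability distribution.
Then $\Ex_\rho F_z^2\le8(\Tr\sqrt{\hat\rho})^2/(1-\delta)$, and we let $\delta\to0$.

\subsection{The lower bound}

Consider a scheme that is unbiased on a dense subspace $\mathcal{D}$ as in the text, and suppose that the supremum in Eq.~(\ref{limit}) is a finite number $V$.
Then $F_z$ is integrable in the state $\hat\rho$, with mean $W_{\hat\rho}(z)$, so that $\Ex_\rho F_z^2\le V+W_{\hat\rho}^2(z)$.

Let $\hat G$ be the sum of $k$ of the nonzero terms of $\sum_n\sqrt{r_n}\ket{e_n}\bra{e_n}$; then $\hat G^2\le\hat\rho$.
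Fix $0<\delta<1/2$, and let $\bP_d$ project on $\ket{0},\dots,\ket{d-1}$.
Since $\mathcal{D}$ is dense, there is a projector $\bP'$ of rank $d$, with range in $\mathcal{D}$, such that $\|\bP'-\bP_d\|\le\delta$.
Let $\bP$ project on the sum of the ranges of $\bP'$ and $\hat G$.
Its rank is at most $d+k$, and its range lies in $\mathcal{D}$.

The operator $\hat X_z$ of Eq.~(\ref{X}) is a real linear combination of projectors on vectors of $\mathcal{D}$.
Unbiasedness therefore gives $W_{\hat X_z}(z)=\int F_z\Tr(\hat X_z\hat m)\,d\zeta$.
By the Cauchy--Schwarz inequality and $\hat G^2\le\hat\rho$,
\begin{equation}
W_{\hat X_z}^2(z)\le I(z)\int F_z^2\,\Tr(\hat G^2\hat m)\,d\zeta\le I(z)\left[V+W_{\hat\rho}^2(z)\right].
\label{CR}
\end{equation}

Next, let $\cB$ be the disk $2|z|^2\le(1-\delta)d$, whose measure is $(1-\delta)d/4$.
We have
\begin{equation}
\hat D^\dagger(2z)\hat N\hat D(2z)=\hat N+2(q\hat q+p\hat p)+2|z|^2 .
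\label{shift}
\end{equation}
If $e$ is a finite combination of number states, it follows that $\|(\hat N-2|z|^2)\hat\Pi_ze\|=O(\sqrt d)$, uniformly on $\cB$.
Since $d-2|z|^2\ge\delta d$ there, $\|(\mathbb{I}-\bP_d)\hat\Pi_ze\|\to0$ uniformly on $\cB$ as $d\to\infty$.
By density, the same is true of every fixed vector $e$.
Applying this to the $k$ eigenvectors of $\hat G$, and using $\bP\ge\bP_d-\delta\,\mathbb{I}$ in Eq.~(\ref{signal}), we obtain for large $d$
\begin{equation}
W_{\hat X_z}(z)\ge4(1-2\delta)\Tr\,\hat G,\qquad z\in\cB .
\end{equation}

By the product formula, the set where $W_{\hat\rho}^2>\delta$ has measure at most $1/\delta$.
We integrate Eq.~(\ref{CR}) over the rest of $\cB$ and use Eq.~(\ref{info}), to find
\begin{equation}
16(1-2\delta)^2(\Tr\,\hat G)^2\left[\frac{(1-\delta)d}{4}-\frac1\delta\right]\le(V+\delta)\,\frac{d+2k}{2}.
\end{equation}
Letting $d\to\infty$ and then $\delta\to0$ gives $V\ge8(\Tr\,\hat G)^2$.
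The supremum over $\hat G$ completes the proof of Eq.~(\ref{limit}).

\subsection{The criterion (\ref{criterion})}

Sufficiency follows from Eq.~(\ref{reference-second}) with $c_n=\ell_n^{-1}/\Tr\,\hat\Lambda^{-1}$.
For necessity, apply Eq.~(\ref{limit}) to the state proportional to $\sum_{n<k}\ell_n^{-2}\ket{e_n}\bra{e_n}$.
This gives $8(\sum_{n<k}\ell_n^{-1})^2\le\sum_{n<k}\ell_n^{-1}$ for every $k$.

\section{Derivation of Eq. (\ref{mse}) and of the upper bounds in Eqs. (\ref{copies})}
\label{app-upper}

We have $\int u\cQ\,d\mu\le3E/2$.
For $R^2=T$, Markov's inequality gives $\Tr[\hat\rho(\mathbb{I}-\hat B_R)]\le3E/T$.
Since $0\le\hat B_R\le\mathbb{I}$,
\begin{equation}
\|\hat\rho-\hat B_R\hat\rho\hat B_R\|_1\le2\|(\mathbb{I}-\hat B_R)\sqrt{\hat\rho}\,\|_2\le2\sqrt{3E/T},
\end{equation}
where $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace and Hilbert--Schmidt norms.
By Eq.~(\ref{mean}), the squared bias is at most $12\|\hat A\|^2E/T$.

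Let $x=1/E-1/T\ge1/(2E)$.
For $u\le T/2$, the inequality $1-e^{-a}\ge a/(1+a)$, $a\ge0$, gives
\begin{equation}
c(u)\ln\frac TE=e^{-u/T}\,\frac{1-e^{-ux}}{u}\ge\frac{1}{2(u+1/x)}\ge\frac{1}{2(u+2E)} .
\end{equation}
As $(1+2r/L)^s\le3^5$, Eq.~(\ref{second}) yields $\Ex_\rho F_{\hat A}^2\le70\cdot3^5\|\hat A\|^2E\ln(T/E)$.
Dividing by $T$ and adding the squared bias, we obtain Eq.~(\ref{mse}).

Take $\|\hat A\|\le2$.
With $T_0=\lceil CE\varepsilon^{-2}\ln(1/\varepsilon)\rceil$ runs and $C$ large enough, the mean square error is at most $\varepsilon^2/16$.
The error then exceeds $\varepsilon/2$ with probability at most $1/4$.
This proves the upper bound in Eq.~(\ref{T1}).

As in Ref.~\cite{huang}, we now take the median of the averages of $l$ independent groups of $T_0$ runs.
By Hoeffding's inequality, its error exceeds $\varepsilon/2$ with probability at most $e^{-l/8}$.
Hence $l=\lceil8\ln(4K)\rceil$ groups suffice for $K$ observables simultaneously.

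It remains to reduce phase space to finitely many points.
Every quadrature $\hat x=\hat q\cos\vartheta+\hat p\sin\vartheta$ satisfies $\langle\hat x^2\rangle\le2E$.
A displacement of length $a$ is of the form $e^{ia\hat x}$, and changes $\hat\rho$ in trace norm by at most $2\|(e^{ia\hat x}-\mathbb{I})\sqrt{\hat\rho}\|_2\le2a\sqrt{2E}$.
Thus
\begin{equation}
|W_{\hat\rho}(z)-W_{\hat\rho}(z')|\le4\sqrt{2E}\,|z-z'| .
\end{equation}
Now let $\hat x$ be the quadrature along $z$, and let $\hat S$ project on $\hat x\ge|z|$.
Then $\hat\Pi_z\hat S\hat\Pi_z=\mathbb{I}-\hat S$, so that $\hat\Pi_z=\hat S\hat\Pi_z+\hat\Pi_z\hat S$ and
\begin{equation}
|W_{\hat\rho}(z)|\le4\sqrt{\Tr(\hat\rho\hat S)}\le4\sqrt{2E}/|z| .
\end{equation}
We set $\widetilde W=0$ outside the disk of radius $4\sqrt{2E}/\varepsilon$.
Inside it we choose $K\le CE^2/\varepsilon^4$ points such that every point of the disk is within $\varepsilon/(8\sqrt{2E})$ of one of them, and use the estimate at the nearest one.
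This proves the upper bound in Eq.~(\ref{Tinf}).

\section{Derivation of the lower bounds in Eqs. (\ref{copies})}
\label{app-lower}

\subsection{A family of states that are hard to distinguish}

Let $\varepsilon\le10^{-6}$, and choose a multiple $d$ of $4$ with $E/(1000\varepsilon)\le d\le E/(500\varepsilon)$.
Define
\begin{equation}
J=\sum_{n<d}\frac{1}{n+E}\ge\ln\Big(1+\frac dE\Big)\ge\frac12\ln\frac1\varepsilon,
\qquad
r_n=\frac{E}{3J(n+E)^2}\quad(n<d).
\end{equation}
Then $\sum r_n\le1/3$ and $\sum nr_n\le E/3$.
We put
\begin{equation}
\hat\rho_*=\sum_{n<d}r_n\ket{n}\bra{n}+\Big(1-\sum_{n<d}r_n\Big)\ket{0}\bra{0},
\qquad
\hat G=\sum_{n<d/4}\sqrt{r_n}\,\ket{n}\bra{n},
\end{equation}
and use App.~\ref{app-info} with $\bP=\bP_d$.
We have $\hat G^2\le\hat\rho_*$ and, because the terms of $J$ decrease, $g\equiv\Tr\,\hat G\ge\sqrt{EJ/48}$.

Let $n<d/4$ and $|z|^2\le d/8$.
By Eq.~(\ref{shift}), the mean number of quanta of $\hat\Pi_z\ket{n}$ is $n+2|z|^2\le d/2$.
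Markov's inequality gives $\bra{n}\hat\Pi_z\bP_d\hat\Pi_z\ket{n}\ge1/2$, and hence $W_{\hat X_z}(z)\ge2g$.
From this disk, of measure $d/16$, we remove the points where $|W_{\hat\rho_*}|>1/2$ or $|W_{\hat G}|>1$.
By the product formula they have measure at most $5$.
Since $d\ge1000$, the remaining set $\cB'$ has measure at least $d/32$.

For $z\in\cB'$ we define
\begin{equation}
\hat\rho_z=\hat\rho_*+\eta\left(\hat X_z-\hat\rho_*\Tr\,\hat X_z\right),
\qquad
\eta=\frac{3\varepsilon}{g},
\qquad
\eta^2\le\frac{432\,\varepsilon^2}{EJ}.
\label{family}
\end{equation}
These operators have the following properties.

1) They are states of mean energy at most $E$.
Indeed, on the range of $\bP_d$ we have $\|\hat\rho_*^{-1/2}\hat G\|\le1$, and thus
\begin{equation}
\eta\,\|\hat\rho_*^{-1/2}\hat X_z\hat\rho_*^{-1/2}\|\le\frac{2\eta}{\sqrt{r_{d-1}}}\le72\,\varepsilon\Big(1+\frac dE\Big)<\frac14 .
\end{equation}
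It follows that $\eta|\Tr\,\hat X_z|\le1/4$ and $\hat\rho_*/2\le\hat\rho_z\le3\hat\rho_*/2$.
The trace is one, and the energy is at most $1/2+E/2\le E$.

2) Since $|\Tr\,\hat X_z|=|W_{\hat G}(z)|\le2g$ and $|W_{\hat\rho_*}(z)|\le1/2$,
\begin{equation}
W_{\hat\rho_z}(z)-W_{\hat\rho_*}(z)\ge\eta(2g-g)=3\varepsilon .
\label{gap}
\end{equation}

3) We have $\|\hat\rho_z-\hat\rho_*\|_2\le\eta\,(2\|\hat G\|_2+|W_{\hat G}(z)|)\le3\eta$.
By the product formula,
\begin{equation}
\mu\left\{z':W_{\hat\rho_z}(z')-W_{\hat\rho_*}(z')\ge\varepsilon\right\}\le9\eta^2/\varepsilon^2\le3888 .
\label{small-set}
\end{equation}

4) For any POVM, let $p_z=\Tr(\hat\rho_z\hat m)$ and $p_*=\Tr(\hat\rho_*\hat m)\ge\Tr(\hat G^2\hat m)$.
Then
\begin{equation}
\chi^2(z)\equiv\int\frac{(p_z-p_*)^2}{p_*}\,d\zeta
=\eta^2\left[\int\frac{[\Tr(\hat X_z\hat m)]^2}{p_*}\,d\zeta-(\Tr\,\hat X_z)^2\right]\le\eta^2I(z).
\end{equation}
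By Eq.~(\ref{info}), the average over $\cB'$ satisfies
\begin{equation}
\frac{1}{\mu(\cB')}\int_{\cB'}\chi^2(z)\,d\mu(z)\le\eta^2\,\frac{5d/8}{d/32}=20\,\eta^2 .
\label{chi}
\end{equation}

Below, $\mathsf{P}_z$ and $\mathsf{P}_*$ are the distributions of the data from $T$ copies of $\hat\rho_z$ and $\hat\rho_*$.
We use standard properties of the relative entropy ${\rm KL}$ \cite{tsybakov}: the chain rule, monotonicity under data processing, the bound ${\rm KL}(p\|p')\le\int(p-p')^2/p'$, and Pinsker's inequality, which states that ${\rm KL}$ is at least twice the squared total variation distance.

\subsection{One point, adaptive strategies}

Since $p_z\ge p_*/2$, any single measurement has ${\rm KL}(p_*\|p_z)\le2\chi^2(z)$.
By the chain rule, ${\rm KL}(\mathsf{P}_*\|\mathsf{P}_z)$ is a sum of $T$ such terms, each averaged over the earlier outcomes.
That average is taken with $\mathsf{P}_*$, which does not depend on $z$.
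We may therefore apply Eq.~(\ref{chi}) to each POVM that the strategy selects, and conclude that
\begin{equation}
{\rm KL}(\mathsf{P}_*\|\mathsf{P}_z)\le40\,T\eta^2\qquad\mbox{for some }z\in\cB' .
\end{equation}
By Eq.~(\ref{gap}), a successful strategy distinguishes $\hat\rho_*$ from this $\hat\rho_z$ with both error probabilities at most $1/4$.
The total variation distance is then at least $1/2$, and Pinsker's inequality gives ${\rm KL}\ge1/2$.
Hence $T\ge1/(80\eta^2)$, which by Eq.~(\ref{family}) is the lower bound in Eq.~(\ref{T1}).

\subsection{All points, non-adaptive strategies}

Let $z$ be uniformly distributed on $\cB'$.
We compare two joint distributions of $z$ and the data.
In the first, the data are drawn from $\mathsf{P}_z$; in the second, they are drawn from $\mathsf{P}_*$, independently of $z$.
The POVMs are fixed in advance, after conditioning on any random choices.
By Eq.~(\ref{chi}), the relative entropy of the first distribution with respect to the second is thus at most $20\,T\eta^2$.

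From the estimate we form the set $\mathcal{S}=\{z'\in\cB':\widetilde W(z')-W_{\hat\rho_*}(z')\ge2\varepsilon\}$.
Consider the event that $z\in\mathcal{S}$ and $\mu(\mathcal{S})\le3888$.
By Eqs.~(\ref{gap}) and (\ref{small-set}), it occurs whenever $\sup|\widetilde W-W_{\hat\rho_z}|\le\varepsilon$.
Its probability under the first distribution is therefore at least $3/4$.
Under the second it is at most $3888/\mu(\cB')\le C\varepsilon/E$.
Monotonicity of the relative entropy gives
\begin{equation}
20\,T\eta^2\ge\frac34\ln\frac{E}{C\varepsilon}-\ln2\ge\frac12\ln\frac E\varepsilon ,
\end{equation}
provided that $\varepsilon_0$ is small enough.
Together with Eq.~(\ref{family}), this is the lower bound in Eq.~(\ref{Tinf}).

\end{document}
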